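\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Impossibility Proof for AMM Mechanism Design\\
under Weak Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A block builder can profit at the expense of the users of an automated
market maker (AMM) by reordering their trades and adding its own. Zhang,
Xia, Shi, Zhang, Han, and Li recently showed that censorship resilience
does not solve this problem: no deterministic, anonymous, individually
rational batch AMM with exact settlement is both incentive compatible and
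weakly locally efficient.

We give a short proof of their theorem in full generality. Most of the
original argument goes into showing that the side of the market with the
smaller budget trades at the initial price. We deduce this from one
observation. A very large trader whose value is close to the initial price
earns almost nothing, yet could impersonate an entire side of the market.
Hence neither side can beat the initial price. A streamlined form of the
original buyback deviation then completes the proof.
\end{abstract}

\section{Introduction}

An automated market maker (AMM) is a smart contract that trades two tokens,
$X$ and $Y$, out of its own reserves, at prices set by a fixed curve. The
builder of a block decides the sequence in which orders reach the contract,
and it can insert orders under false names. The profit available from these
powers is known as miner extractable value (MEV).

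Chan, Wu, and Shi~\cite{CWS} proposed to remove MEV by mechanism design.
Their AMM settles a whole block at once, and it is \emph{incentive
compatible} (IC) provided that the consensus layer sequences orders by
arrival time. Li, Shi, and Zhang~\cite{LSZ} named the efficiency guarantee
of this mechanism \emph{weak local efficiency} (wLE), and asked whether IC
and wLE can coexist without fair sequencing. Zhang, Xia, Shi, Zhang, Han,
and Li~\cite{ZXS} proved that they cannot.

Their proof is the only one we know of. It rests on a lemma saying that the
\emph{minority side}, the side with the smaller total budget, trades in
full at the initial price. They reach this lemma in six steps. Three steps
compute exact payments in markets with two orders. Three more treat the
direction of the pool's trade, balanced markets, and finally arbitrary
markets. This leads to our question: \emph{is there a direct reason for the
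lemma, and hence for the impossibility?}

\subsection{Our Results and Contributions}

We give a short, self-contained proof of the main theorem of~\cite{ZXS}, in
the same model and for every pricing curve allowed there.

\begin{theorem}[{\cite[Theorems~1 and~4]{ZXS}}]
\label{thm:main}
A deterministic, anonymous AMM mechanism that is individually rational and
conforms to the pricing curve must violate IC or wLE. This is so even when
the builder cannot censor and blocks have unlimited size.
\end{theorem}

\paragraph{The new step.}
We first prove that neither side of the market, taken as a whole, trades at
a better rate than the initial price (Lemma~\ref{lem:no-gain}). To do so,
we replace that side by a single trader with an oversized budget and a
value just below the initial price. Individual rationality prevents such a
trader from being filled, and this determines the direction of the pool's
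trade at once. The minority-side lemma follows in a few lines, with no
analysis of two-order or balanced markets.

The second half of the proof also becomes shorter. We need only one linear
upper bound on what an order receives (Lemma~\ref{lem:buyback}). We do not
need to show that identical orders are treated equally, to apportion the
pool's price impact among orders, or to show that a change in one report
preserves another order's outcome.

\paragraph{Ideas taken from the original proof.}
The two-part plan and the statement of Lemma~\ref{lem:minority} are due
to~\cite{ZXS}. So are the buyback deviation and the final profile, in which
the budgets have ratio $2:2:3$ and two users can each gain by reporting
value zero. That paper also uses three devices that appear below: letting
an ask tend to the initial price, regarding several orders as one user's
Sybils, and letting a zero-value user imitate another order. We prove
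everything that we use.

\subsection{Additional Related Work}

\paragraph{Other impossibility results.}
Even under fair sequencing, IC is incompatible with local efficiency for
all orders, and with wLE together with uniform pricing~\cite{LSZ}. In
auction theory, Dobzinski, Lavi, and Nisan~\cite{DLN} showed that private
budgets make truthfulness incompatible with Pareto optimality. These
results demand more of the mechanism than wLE.

\paragraph{Routes to feasibility.}
IC and wLE become compatible under censorship resilience if one forbids
Sybil identities, budget over-reporting, or value
misreporting~\cite[Section~4]{ZXS}. Any proof of Theorem~\ref{thm:main}
must therefore use all three. The Otter mechanism of Shi, Zhang, Chung, and
Li~\cite{SZCL} escapes the theorem by sending surplus tokens outside the
batch. That work also contains a minority-side lemma, which allows such
redistribution but makes further assumptions; see~\cite[Remark~8]{ZXS} for
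a comparison.

\section{Model}

We recall the model of~\cite{ZXS}. A \emph{sell-$Y$ order} $Y(v,q)$ offers
up to $q\ge0$ units of $Y$, its \emph{budget}, for at least $v\ge0$ units
of $X$ each, its \emph{ask}. A \emph{sell-$X$ order} $X(u,r)$ is defined in
the same way with the tokens exchanged. A user's true type has the same
form as an order, with the user's value in place of the ask.

\subsection{Pricing Curve and AMM Mechanism}

The pool starts with $x_0>0$ units of $X$. When it takes in a net amount
$z$ of $Y$, it releases a net amount $F(z)$ of $X$. Here
$F:(-\widehat y,\infty)\to(-\infty,x_0)$, for some $\widehat y>0$, is
continuous, concave, and strictly increasing, with $F(0)=0$. The
\emph{initial price} $\sigma_0:=F'(0)$ exists and is positive. (The model
also has $F(z)\to-\infty$ as $z\downarrow-\widehat y$, which we do not
use.)

A \emph{mechanism} takes a block, that is, a list of orders. It
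deterministically decides how much each order \emph{spends} of the token it
sells, between zero and its budget, and how much it \emph{receives} of the
other token. An order that spends its whole budget is \emph{filled}. We use
the following totals.
\begin{center}
\begin{tabular}{lccc}
 & budget & spent & received\\ \hline
sell-$Y$ orders & $B_Y$ & $S_Y$ & $R_X$\\
sell-$X$ orders & $B_X$ & $S_X$ & $R_Y$
\end{tabular}
\end{center}
Three properties are assumed throughout.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item \emph{Individual rationality (IR).} Truthful users never have
negative utility. Equivalently, each order receives at least its ask times
what it spends.
\item \emph{Pricing curve conformity.} With $z:=S_Y-R_Y$, we have
$R_X-S_X=F(z)$.
\item \emph{Anonymity.} The outcome at each position of the block depends
only on the list of orders, and not on who submitted them.
\end{itemize}

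\subsection{Strategy Space and Utility}

In place of its true type, a user may submit any finite collection of
orders, in either direction. The builder may be one of the users, and it
may also depart from the prescribed sequencing rule and arrange the block
as it likes. Nobody can remove another user's order.

Suppose that a user of type $Y(v,q)$ gains net amounts $\Delta_X$ and
$\Delta_Y$ over all its orders. Its utility is $\Delta_X+v\Delta_Y$, except
that it is $-\infty$ if the user overspends ($-\Delta_Y>q$) or trades
backwards ($\Delta_Y>0$ and $\Delta_X<0$). Sell-$X$ types are symmetric. A
user who submits orders only in its true direction never trades backwards.

\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=2pt]
\item \textbf{Incentive compatibility.} Whatever the other orders are, no
user, including one who builds the block, can raise its utility by
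deviating from honest behavior.

\item \textbf{Weak local efficiency.} Let $\sigma_e$ be the slope of $F$ at
the final state $z$. At a kink, any number between the one-sided slopes may
be used. An order $Y(v,q)$ must be filled if $v\le\sigma_0$ and
$v<\sigma_e$. An order $X(u,r)$ must be filled if $u\le1/\sigma_0$ and
$u<1/\sigma_e$.
\end{enumerate}

Outcomes may depend on positions in the block, and we deal with this once.
A \emph{profile} is a finite multiset of orders. For each profile, fix one
block that an honest builder could produce when these orders come from
distinct truthful users. The outcome of a profile means the outcome of this
block. Every use of IC below is an instance of the following fact.

\begin{fact}[Replacing an order]
\label{fact:replace}
Let the profile $P'$ arise from a profile $P$ by replacing one order with
finitely many new orders. Take the replaced order as a user's true type.
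Then its utility in $P$ is at least its utility from the new orders in
$P'$. If $P'$ contains identical orders, we may choose which of the copies
count as new.
\end{fact}

\begin{proof}
Let this user be the builder. It can submit the new orders and produce the
block fixed for $P'$, putting its own orders at the chosen positions. By
anonymity it obtains the outcomes of those positions, and by IC it does not
gain.
\end{proof}

\section{Impossibility}

\begin{restated}[restated]
Under IR, pricing curve conformity, and anonymity, no deterministic
mechanism satisfies both IC and wLE, even if no order can be censored and
block size is unlimited.
\end{restated}

\paragraph{Proof sketch.}
Suppose that such a mechanism exists. We show that neither side beats the
initial price, and deduce that the minority side trades in full at that
price. In suitable units, we then let two users of type $Y(\frac34,200)$
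compete for $300$ units of $X$. Suppose that one of them lowers its ask to
zero. A zero-value user could clone its rival's order and buy back the
excess. This limits the rival to a rate of about $\frac23$ on sales beyond
$100$ units, which is less than the rival's value. The rival therefore
stops near $100$, leaving the deviator nearly two thirds of the total
surplus. IC promises that much to both users, which is impossible.

\subsection{Notation and Basic Observations}

Measure $X$ in units of $x_0$ and $Y$ in units of $x_0/\sigma_0$,
converting asks and budgets accordingly. This multiplies each utility by a
positive constant and preserves all the assumptions. Now $\sigma_0=1$ and
$F(z)<1$, and concavity gives $F(z)\le z$. Conformity therefore implies
\begin{align}
R_X+R_Y&\le S_X+S_Y, \label{eq:total}\\
R_X&<B_X+1. \label{eq:reserve}
\end{align}

\emph{From now on, all asks lie in $[0,1)$.} By concavity, $\sigma_e\le1$
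when $z\ge0$, and $\sigma_e\ge1$ when $z\le0$. So wLE gives
\begin{equation}
\begin{aligned}
z\ge0&\ \Longrightarrow\ \text{all sell-$X$ orders are filled},\\
z\le0&\ \Longrightarrow\ \text{all sell-$Y$ orders are filled}.
\end{aligned}
\label{eq:sign}
\end{equation}
Exchanging the tokens replaces $z$ by $S_X-R_X=-F(z)$, which has the
opposite sign. Thus \eqref{eq:total} and \eqref{eq:sign} are symmetric in
$X$ and $Y$. The next three lemmas do not use \eqref{eq:reserve}, so it
suffices to prove one of the two symmetric halves of each.

\begin{lemma}[Raising the ask]
\label{lem:raise}
Suppose that the orders on one side of a profile are filled no matter which
asks in $[0,1)$ they report. Then each of them receives at least its
budget.
\end{lemma}

\begin{proof}
Let such an order $Y(v,q)$ receive $x$. If it is changed to $Y(w,q)$, it
still spends $q$, and it receives at least $wq$ by IR. So IC gives
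$x-vq\ge wq-vq$. Let $w\uparrow1$.
\end{proof}

\subsection{Trading at the Initial Price}

\begin{lemma}[Neither side beats the initial price]
\label{lem:no-gain}
In every profile, $R_Y\le S_X$ and $R_X\le S_Y$.
\end{lemma}

\begin{proof}
Fix $r>B_X+B_Y$, and take any $u<1$ with $ur>B_Y$. Replace all the sell-$X$
orders by the single order $X(u,r)$, and mark the totals of this new
profile with primes.

If $z'\ge0$, then $X(u,r)$ is filled by \eqref{eq:sign}. IR then gives
$R'_Y\ge ur>B_Y\ge S'_Y$, contradicting $z'\ge0$. Hence $z'<0$, and the
sell-$Y$ orders are filled. This reasoning does not depend on their asks,
so Lemma~\ref{lem:raise} gives $R'_X\ge S'_Y$. By \eqref{eq:total},
$R'_Y\le S'_X$.

A user of type $X(u,r)$ could submit the original sell-$X$ orders instead,
since they spend $S_X\le r$. By IC,
\[
R_Y-uS_X\ \le\ R'_Y-uS'_X\ \le\ (1-u)S'_X\ \le\ (1-u)r.
\]
Letting $u\uparrow1$ with $r$ fixed gives $R_Y\le S_X$.
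\end{proof}

\begin{lemma}[The minority side]
\label{lem:minority}
If $B_X\le B_Y$, then every sell-$X$ order spends and receives exactly its
budget, and $R_X\ge B_X$. The same holds with the tokens exchanged.
\end{lemma}

\begin{proof}
If $z<0$, then the sell-$Y$ orders are filled, and Lemma~\ref{lem:no-gain}
gives $z=B_Y-R_Y\ge B_Y-B_X\ge0$, a contradiction. Hence $z\ge0$, so the
sell-$X$ orders are filled and $R_X=B_X+F(z)\ge B_X$. This holds whatever
their asks are, so each receives at least its budget by
Lemma~\ref{lem:raise}. None receives more, because $R_Y\le S_X=B_X$.
\end{proof}

\subsection{The Buyback and the Contradiction}

\begin{lemma}[A bound on the rival's receipt]
\label{lem:buyback}
Consider a profile consisting of $Y(0,200)$, $X(0,300)$, and one more
sell-$Y$ order, called the rival. If the rival spends $100+d$, where
$0\le d\le100$, then it receives less than $101+\frac23d$.
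\end{lemma}

\begin{proof}
A user of type $Y(0,100+d)$ could submit the rival's order without
overspending, and its utility is what it receives. By IC, it therefore
suffices to bound the rival's receipt when its order is $Y(0,100+d)$.

In that profile, let the user of type $Y(0,200)$ replace its order by two
copies of the rival's order and a buyback order $X(0,2d)$. The result is
\[
Y(0,100+d),\quad Y(0,100+d),\quad Y(0,100+d),\quad X(0,2d),\quad X(0,300).
\]
Here $B_X=300+2d\le300+3d=B_Y$. By Lemma~\ref{lem:minority}, the buyback
order spends and receives $2d$, and the three sell-$Y$ orders together
receive at least $300+2d$. By Fact~\ref{fact:replace}, the user may take
the two of them that receive the most. Its net sale of $Y$ is then at most
$2(100+d)-2d=200$, and its net gain of $X$ is at least
\[
\tfrac23(300+2d)-2d=200-\tfrac23d>0.
\]
So it neither overspends nor trades backwards. By IC, its truthful order
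$Y(0,200)$ receives at least $200-\frac23d$. In the truthful profile
$R_X<301$ by \eqref{eq:reserve}, which leaves less than $101+\frac23d$ for
the rival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the two profiles
\[
P=\bigl\{Y(\tfrac34,200),\ Y(\tfrac34,200),\ X(0,300)\bigr\},
\qquad
Q=\bigl\{Y(0,200),\ Y(\tfrac34,200),\ X(0,300)\bigr\}.
\]

\emph{Step 1: The zero-ask order receives more than $191$ in $Q$.}
Lemmas~\ref{lem:no-gain} and~\ref{lem:minority} give $S_Y\ge R_X\ge300$ in
$Q$. Hence the rival $Y(\frac34,200)$ spends $100+d$ for some
$0\le d\le100$. Let $x$ be its receipt. By reporting $Y(0,100)$ instead,
the rival would make $B_Y=B_X$. By Lemma~\ref{lem:minority} it would then
spend and receive $100$, for a utility of $25$. So IC gives
$x-\frac34(100+d)\ge25$. Together with Lemma~\ref{lem:buyback}, this yields
\[
100+\tfrac34d\ \le\ x\ <\ 101+\tfrac23d.
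\]
Thus $d<12$ and $x<109$, and the order $Y(0,200)$ receives $R_X-x>191$.

\emph{Step 2: There is too little surplus in $P$.}
Either sell-$Y$ user in $P$ can produce $Q$ by lowering its ask to zero. By
Step~1, this earns it more than $191-\frac34\cdot200=41$. By IC, the
utilities of the two users in $P$ sum to more than $82$. But
Lemma~\ref{lem:no-gain} and \eqref{eq:reserve}, applied to $P$, show that
this sum is
\[
R_X-\tfrac34S_Y\ \le\ \tfrac14R_X\ <\ \tfrac{301}{4}\ <\ 82.
\]
This is a contradiction. No deviation in the proof removed another user's
order or relied on a limit on block size.
\end{proof}

\begin{remark}
The proof uses wLE only through \eqref{eq:sign}, so the theorem holds with
that weaker condition in its place. In particular, we never assume that a
zero-ask order on the majority side is filled, which the original proof
uses repeatedly.
\end{remark}

\section*{AI Acknowledgements}
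This note was written by an AI model, Claude, working from the text
of~\cite{ZXS}.

\end{document}
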